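\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\flag}{\mathbf{r}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ext}{\mathsf{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}
\title{Isometric Immersions and the Manifold of All Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flag is an isometric immersion of the square into $\R^3$ that is clamped to a pole along one edge. Bauer, M\o ller-Andersen and Preston proved that flags subject to additional regularity constraints form an infinite dimensional manifold, and that smooth flags with nowhere vanishing curvature form a submanifold of the space of immersions. In this article we remove the constraints from the first statement and find the exact range of the second. We show that the space of all flags of class $C^2$, or of class $C^\infty$, is homeomorphic to Hilbert space and is a topological submanifold of the space of all maps. We then determine where it is a differentiable submanifold. In finite regularity this happens nowhere. In the smooth category it happens precisely at those flags whose flat points all lie on simple inflection lines crossing the interior of the square.
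\end{abstract}
\maketitle

\section{Introduction}

This article is about the configuration space of a piece of unstretchable cloth attached to a pole. Following Bauer, M\o ller-Andersen and Preston~\cite{BMP}, we call an isometric immersion of the unit square into $\R^3$ a flag if its left edge is clamped to a fixed segment. In their model the cloth moves along a geodesic of the kinetic energy, so the first question is whether the flags form a manifold. The difficulty comes from flat points. Away from them a flag is ruled in a unique way and is described by two functions of one variable. Near them the rulings can be unstable, and across a planar region the family of rulings can branch.

\subsection{Spaces of isometric immersions as manifolds}
Spaces of isometric immersions need not be manifolds; see the example recalled in \cite[Section 1.2]{BMP}. For flags, the best results known to us are those of \cite{BMP}. They concern \emph{regular} flags, which are assumed to carry a $C^1$ foliation by rulings, without focal points on the closed square, all of whose leaves meet one horizontal edge. Such a flag is called upturned, downturned or balanced according to whether this is the bottom edge, the top edge or both. Theorems 9 and 11 of \cite{BMP} describe the regular upturned $C^2$ flags by the curvature $\kappa$ of the bottom edge and the slope $\alpha$ of the rulings, and use $(\kappa,\alpha)$ as a global chart. Theorem 15 of \cite{BMP} states that the smooth regular flags with $\kappa\neq0$ form a tame Fr\'echet submanifold of the space of immersions. Because of a loss of derivatives, the authors expect the submanifold statement to fail in finite regularity.

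Much is known about a single flat immersion without such hypotheses, through the work of Hartman--Nirenberg~\cite{HN}, Pakzad~\cite{Pak} and Hornung~\cite{Hor1,Hor2}; see also Seguin--Fried~\cite{SF}. Less is known about how the immersions fit together. Hornung, Lewicka and Pakzad~\cite{HLP} match infinitesimal isometries to arbitrary order on surfaces without flat regions. Alberich-Carrami\~nana, Amor\'os and Coltraro~\cite{AAC} single out the surfaces whose mean curvature vanishes transversally, and discuss the difficulty of finding coordinates on that set. In other geometric problems the homeomorphism type of a space defined by curvature inequalities has been determined; see Banakh--Belegradek~\cite{BB} for metrics and Saldanha--Z\"uhlke~\cite{SZ} for curves.

\subsection{Contributions of the article}
Our first main result, Theorem~\ref{thm:hilbert}, makes no assumption on rulings or flat points. It says that the space of \emph{all} $C^2$ flags, with the $C^2$ topology, is homeomorphic to the Hilbert space $\ell^2$. Moreover, a homeomorphism of the space of all $C^2$ maps carries it onto a closed linear subspace. The same holds with $C^\infty$ in place of $C^2$. The regular flags are not even dense in these spaces (Remark~\ref{rem:fork}).

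The second part of the article decides where the submanifold chart can be chosen differentiable. For $2\le k<\infty$ the $C^k$ flags are not a $C^1$-submanifold near any point (Theorem~\ref{thm:finite}). This confirms the expectation of \cite{BMP}, and shows that for $C^2$ flags the topological statement cannot be upgraded. For smooth flags we obtain a necessary and sufficient condition (Theorem~\ref{thm:smooth}): every zero of the mean curvature must be simple and lie on a line through the interior of the square. Under this condition we construct a smooth tame chart, without the Nash--Moser theorem. Thus the hypothesis $\kappa\ne0$ of \cite{BMP} can be relaxed to allow simple interior zeros, and no further. Along the way we show that a smooth flag is automatically regular unless its second fundamental form vanishes somewhere to infinite order (Theorem~\ref{thm:type}).

The proof of Theorem~\ref{thm:hilbert} uses Toru\'nczyk's characterization of Hilbert space~\cite{Tor}. The main task is to retract a neighborhood of the set of flags onto this set. We first shrink the square and cut off the curvature along rulings, two devices familiar from the density theorems of \cite{Pak,Hor2}. We then encode the remaining rulings as zeros of a function on the space of lines. Such functions can be averaged even when the rulings branch.

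\subsection{Future directions}
Theorem~\ref{thm:hilbert} covers the two regularity classes in which the theorems of \cite{BMP} are stated. We have not proved it for $C^k$ flags with $3\le k<\infty$, nor for $W^{2,2}$ flags, and the global chart that it provides is not explicit. We also do not address the existence theory for the geodesic equation. That equation is derived in \cite{BMP} for flags with $\kappa(0)=0$, and by Theorem~\ref{thm:smooth} these are all singular points of the space of smooth flags.

\section{The space of flags}\label{sec:flags}
In this section we replace a flag by a scalar potential (Lemma~\ref{lem:potential}), study the stability of its rulings (Lemma~\ref{lem:strip}), and show that the unstable part can be removed at small cost (Lemma~\ref{lem:trunc}). We write
\[
Q=[0,1]^2,\qquad P=\{0\}\times[0,1],\qquad \Omega=[0,1)\times(0,1),\qquad \cX^k=C^k(Q,\R^3),
\]
where $2\le k\le\infty$, and we call $P$ the pole. Differentiability and tameness are meant in the sense of Hamilton~\cite{Ham}. We use freely that products, compositions, inversion of diffeomorphisms and solution operators of linear ODEs are smooth tame maps.

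\begin{definition}
A \emph{flag} of class $C^k$ is a map $\flag\in\cX^k$ with
\[
|\flag_u|=|\flag_v|=1,\qquad \flag_u\cdot\flag_v=0,\qquad \flag(0,v)=(0,v,0),\qquad \flag_u(0,v)=(1,0,0).
\]
The flags form a closed subset $\cF^k\subset\cX^k$. The embedded ones form a relatively open subset $\cF^k_{\mathrm{emb}}\subset\cF^k$.
\end{definition}

Let $\mathbf N$ be the unit normal, $\big(\begin{smallmatrix}e&f\\f&g\end{smallmatrix}\big)$ the second fundamental form and $H=e+g$ the mean curvature. Put
\[
E^k=\{w\in C^k(Q): w=0,\ \nabla w=0\text{ on }P\},\qquad \cM^k=\{w\in E^k:\det\nabla^2w=0\}.
\]

\begin{lemma}\label{lem:potential}
The relation $\nabla^2w=\big(\begin{smallmatrix}e&f\\f&g\end{smallmatrix}\big)$ defines a homeomorphism $\cF^k\to\cM^k$. This map and its inverse send $C^1$ curves to $C^1$ curves. They act on velocities linearly, and continuously in the base point and the velocity together. For $k=\infty$ the inverse is the restriction of a smooth tame map on $E^\infty$.
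\end{lemma}

\begin{proof}
The frame $R=(\flag_u,\flag_v,\mathbf N)$ satisfies $R_u=RA$ and $R_v=RB$, where
\[
A=\begin{pmatrix}0&0&-e\\0&0&-f\\e&f&0\end{pmatrix},\qquad B=\begin{pmatrix}0&0&-f\\0&0&-g\\f&g&0\end{pmatrix}.
\]
For continuous $e,f,g$ this system has a solution with $R(0,0)=\Id$, necessarily unique, if and only if $eg=f^2$, $e_v=f_u$ and $f_v=g_u$ hold weakly~\cite{HW}. These equations say that the second fundamental form is a degenerate Hessian $\nabla^2w$. The conditions at the pole amount to $B=0$ on $P$, that is, to $w\in E^k$ after subtracting an affine function. This gives the bijection.

The second fundamental form is a smooth map from the immersions in $\cX^k$ to $C^{k-2}$. Conversely, solving $R_u=RA$ with $R(0,v)=\Id$ defines a smooth map $w\mapsto R$ from $E^k$ to $C^{k-2}$, and on $\cM^k$ we have $\nabla^2\flag=\nabla^2w\otimes\mathbf N$. Since the first order jets at the origin are fixed, $\flag\mapsto\nabla^2\flag$ and $w\mapsto\nabla^2w$ are closed affine embeddings. The assertions on continuity and on curves follow. For the last assertion, integrate the first column of $R$ in $u$.
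\end{proof}

\subsection{Rulings and their stability}
Let $w\in\cM^k$, with second derivatives $e,f,g$. A point is \emph{flat} if $H=0$ there, or equivalently if $\nabla^2w=0$. Through a nonflat point $p$ of the open square draw the line with direction $\ker\nabla^2w(p)$. By \cite[Lemma 2]{HN}, $\nabla w$ is constant on the intersection of this line with $Q$. We call the line a \emph{ruling}.

A ruling cannot meet $P\cap\Omega$. Otherwise the rulings through all points near $p$ would do so as well, and $\nabla w$ would vanish near $p$. Hence every ruling has the form $u=a+\xi v$, with $a+\xi v\ge0$ for $0\le v\le1$. We identify non-horizontal lines with points $(a,\xi)\in\R^2$, so that the pole is the origin. At a nonflat point with $0<v<1$ we obtain
\begin{equation}\label{eq:slope}
\nabla^2w=e\,(1,-\xi)\otimes(1,-\xi),\qquad \xi=-\frac fe,\qquad -\frac{u}{1-v}\le\xi\le\frac uv,
\end{equation}
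using continuity if $u\in\{0,1\}$. A \emph{generator} is a line which is either the pole or a limit of rulings. On its intersection with $\Omega$ the gradient of $w$ is constant.

For $k=\infty$ let $S\subset Q$ be the closed set where $\nabla^2w$ vanishes to infinite order. At $p\notin S$, the first nonzero homogeneous term of degree at least two in the Taylor series of $w$ is a binary form with vanishing Hessian determinant. It is classical that such a form is
\begin{equation}\label{eq:hesse}
\pm L_p^{m+2}\qquad\text{with $L_p$ linear and $m\ge0$.}
\end{equation}
We call $p\in\Omega$ \emph{stable} if it is not flat (for $k<\infty$), or if $p\notin S$ (for $k=\infty$). A \emph{transversal} is a compact horizontal segment $I\times\{v_0\}$ of positive length consisting of stable points. For a $C^1$ function $\alpha$ on $I$ we use the notation
\begin{equation}\label{eq:lines}
\ell_x=\{u=x+(v-v_0)\alpha(x)\},\qquad J=1+(v-v_0)\alpha'(x).
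\end{equation}

\begin{lemma}\label{lem:strip}
Distinct generators do not meet in $\Omega$, and rulings contain no flat point of $\Omega$. If $I\times\{v_0\}$ is a transversal and $\kappa=e(\cdot,v_0)$, then the following hold.
\begin{enumerate}
\item[(a)] The slope $\xi(\cdot,v_0)$ extends uniquely to $\alpha\in C^{k-1}(I)$. The segment is a transversal of every nearby element of $\cM^k$, and $\alpha$ depends continuously on $w$.
\item[(b)] The lines $\ell_x$ are generators, and on $\ell_x\cap\Omega$ we have
\begin{equation}\label{eq:hess}
J>0,\qquad \nabla^2w=\frac{\kappa(x)}{J}\,(1,-\alpha(x))\otimes(1,-\alpha(x)).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (a) and (b) are local on $I$, and stability is an open condition in $(w,p)$. Suppose first that $\kappa\neq0$. For a small fixed $h>0$,
\[
w_u(x+h\alpha(x),v_0+h)=w_u(x,v_0).
\]
Here $w_u(\cdot,v_0+h)$ is locally a $C^{k-1}$ diffeomorphism, and inverting it proves (a). Differentiating $w_u(x+(v-v_0)\alpha(x),v)=w_u(x,v_0)$ in $x$ gives $Je=\kappa$, which proves (b). In particular rulings contain no flat point of $\Omega$. So they do not cross in the open square, and neither do their limits. A generator other than the pole misses $P\cap\Omega$, because $a+\xi v\ge0$ on $[0,1]$.

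It remains to treat a zero of $\kappa$ when $k=\infty$. By \eqref{eq:slope} we have $|g|\le C|e|$ nearby, so the form in \eqref{eq:hesse} is not a multiple of $v^{m+2}$. We may therefore assume that $\kappa^{(m)}\neq0$ on $I$. A bounded quotient of smooth functions of one variable is smooth if the denominator has only zeros of finite order. Hence $\alpha$ is smooth. By continuity, all $\ell_x$ are generators, and $Je=\kappa$ and $J\ge0$ on $\ell_x\cap\Omega$. Since $J$ is a nonzero affine function on this open segment, it is positive. This proves (b).

For the continuity in (a), let $w_n\to w$, with data $\kappa_n,\alpha_n$. The $\alpha_n$ are uniformly bounded and converge to $\alpha$ where $\kappa\ne0$, so it suffices to bound them in $C^\infty(I)$. At nonflat points $\xi_v+\xi\xi_u=0$ and $e_v+(\xi e)_u=0$. This gives $(\xi^je)_v=-(\xi^{j+1}e)_u$, and hence $\partial_u^j(\xi^je)=(-\partial_v)^je$. Consequently
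\begin{equation}\label{eq:powers}
\text{for each $j$, the sequence $\kappa_n\alpha_n^j$ is bounded in $C^\infty(I)$.}
\end{equation}
The passage from these powers to $\alpha_n$ is reminiscent of Joris' theorem~\cite{Jor}. We carry it out by a scaling argument in the style of Simon~\cite{Sim}.

Fix $d\ge1$ and suppose that, along a subsequence, the $\frac12$-H\"older seminorm $L_n$ of $\alpha_n^{(d)}$ tends to infinity. Choose $x_n$ and $\rho_n>0$ with
\[
|\alpha_n^{(d)}(x_n+\rho_n)-\alpha_n^{(d)}(x_n)|\ge\tfrac12L_n\rho_n^{1/2}.
\]
Interpolation gives $\|\alpha_n\|_{C^d}\le CL_n^{2d/(2d+1)}$. It follows that $\rho_n\to0$ and $\|\alpha_n\|_{C^d}\le C\rho_n^{-d}$. Reflecting $I$ if necessary, we may assume that $x_n$ stays away from its right endpoint. Let $T_n$ be the Taylor polynomial of degree $d$ of $\alpha_n$ at $x_n$, put $M_n=\max_{i\le m}\rho_n^i|\kappa_n^{(i)}(x_n)|\ge c\rho_n^m$, and define
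\[
\beta_n(z)=\frac{(\alpha_n-T_n)(x_n+\rho_nz)}{L_n\rho_n^{d+1/2}},\qquad \pi_n(z)=\frac{\kappa_n(x_n+\rho_nz)}{M_n}.
\]
Along a subsequence these converge in $C^d_{\mathrm{loc}}[0,\infty)$ to functions $\beta$ and $\pi$. Here $\pi$ is a nonzero polynomial, while $\beta^{(d)}$ is nonconstant and globally $\frac12$-H\"older. By \eqref{eq:powers}, the $K$-th derivative of $\pi_n\beta_n^j$ is $O(\rho_n^{K-m-j(2d+1/2)})$. Taking $K$ large shows that $\pi\beta^j$ is a polynomial for every $j$. Thus $\beta$ is a rational function without complex poles, that is, a polynomial. This contradicts the two properties of $\beta^{(d)}$.
\end{proof}

\begin{remark}[Branching rulings]\label{rem:fork}
Let $\chi(s)=\exp(-1/s)$ for $s>0$ and $\chi(s)=0$ otherwise. Then
\[
w=\chi(u-v-\tfrac34)+\chi(u+v-\tfrac74)
\]
belongs to $\cM^\infty$ and describes a flag with both free corners bent. It has a ruling that misses the top edge and a ruling that misses the bottom edge, and this persists under $C^2$-small perturbations. So a whole neighborhood of this flag contains no regular upturned, downturned or balanced flag.
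\end{remark}

\subsection{Building flags from families of lines}
For $0\le t\le\frac12$ put
\[
Q_t=[0,1-t]\times[\tfrac t2,1-\tfrac t2],\qquad (D_tw)(u,v)=w\big((1-t)u,\tfrac t2+(1-t)v\big).
\]
The rescaling $D_t$ turns functions on $Q_t$ into functions on $Q$ and maps $\cM^k$ into itself. The map $(t,w)\mapsto D_tw$ is continuous on $[0,\frac12]\times E^k$. Note that $Q_t\subset\Omega$ for $t>0$.

Let $I\subset[0,\infty)$ be a compact interval and $v_0\in[0,1]$. We call $\alpha\in C^{k-1}(I)$ \emph{admissible on $Q_t$} if, with the notation \eqref{eq:lines},
\begin{itemize}
\item the lines $\ell_x$ are pairwise disjoint in $Q_t$, and $J>0$ on $\ell_x\cap Q_t$;
\item $x+(v-v_0)\alpha(x)>0$ for $x>0$ and $\frac t2\le v\le1-\frac t2$, and $\alpha(0)=0$ if $0\in I$.
\end{itemize}
Apart from the linear constraint $\alpha(0)=0$, this is an open condition on $(t,\alpha)$, by compactness and the mean value theorem. The slope along a transversal is admissible on $Q_t$ for every $t>0$.

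Let $\alpha$ be admissible, and let $\kappa\in C^{k-2}(I)$ vanish near each endpoint $x\neq0$ of $I$ for which $\ell_x$ meets $Q_t$. Define on $Q_t$
\begin{equation}\label{eq:W}
W[\kappa,\alpha](u,v)=\int_I\kappa(x)\big(u-x-(v-v_0)\alpha(x)\big)_+\,dx.
\end{equation}
Differentiating twice shows that the Hessian of this function is given by \eqref{eq:hess} on the lines $\ell_x$ and vanishes elsewhere. Hence $D_tW[\kappa,\alpha]\in\cM^k$. By the implicit function theorem for $x=x(u,v)$, this element depends continuously on $(t,\kappa,\alpha)$, provided that $\kappa$ vanishes on fixed neighborhoods of the endpoints concerned. For $k=\infty$ and fixed $t$ the dependence is smooth tame. For smooth data we have, on the line $\ell_x$,
\begin{equation}\label{eq:twist}
\frac{d}{ds}\Big|_{s=0}W[\kappa,\alpha+s\dot\alpha]=-(v-v_0)\int_{\min I}^x\kappa\dot\alpha.
\end{equation}

\subsection{Removing the unstable part}
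In the smooth category a cutoff has to be placed with care, because the rulings may be irregular near $S$. The next lemma finds suitable places.

\begin{lemma}\label{lem:cut}
Let $w\in\cM^\infty$ and $N\in\mathbb N$. Let $q_n$ be nonflat points and $d_n\to0$ positive numbers such that the open disc $B(q_n,d_n)$ lies in $Q\setminus S$ and $\dist(q_n,S)=O(d_n)$. For large $n$, the horizontal diameter of $B(q_n,d_n/2)$ contains a transversal $I_n\times\{v_n\}$ with the following property. If $\chi\in C^\infty[0,1]$ is fixed and $\chi_n$ is its affine rescaling to $I_n$, then $\chi_n(x)\nabla^2w$ and its derivatives up to order $N$ tend to zero uniformly on $Q_{d_n/2}\cap\bigcup_{x\in I_n}\ell_x$.
\end{lemma}

\begin{proof}
We drop the index $n$ and write $q=(x_0,v_0)$. Fix an integer $M>N+1$ and put $\mu=|\kappa|^{1/M}$, where $\kappa=e(\cdot,v_0)$. Since $|\kappa|\le C\dist(\cdot,S)^{2M}$, we have $\mu\le d/8$ on $|x-x_0|\le d/2$ for large $n$. Let $x_1$ maximize $\mu(x)-|x-x_0|$ on this interval, and put $\rho=\mu(x_1)$. Then $|x_1-x_0|<\rho\le d/8$, and $\mu\le2\rho$ on $|x-x_1|\le\rho$.

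By \eqref{eq:slope} we have $|\alpha|\le1/d$. So on the last interval $|\kappa|\le C\rho^M$ and $|f|\le C\rho^{M-1}$. The $M$-th derivatives of these functions are bounded, and interpolation yields
\[
|\kappa^{(j)}|\le C\rho^{M-j},\qquad |\partial_u^jf|\le C\rho^{M-1-j}\qquad(j\le M).
\]
Hence $|\kappa|\ge\rho^M/2$ on $I=[x_1,x_1+c\rho]$ for some $c>0$ independent of $n$. On $I$ we get $|\alpha^{(j)}|\le C\rho^{-1-j}$.

From a point of $\ell_x\cap Q_{d/2}$ one can move along $\ell_x$, changing $v$ by $d^2/4$ in either direction, without leaving $\Omega$. The affine function $J$ stays positive there and equals $1$ at $v_0$. Therefore $J\ge d^2/4\ge\rho^2$ on $\ell_x\cap Q_{d/2}$. Now differentiate \eqref{eq:hess}, using $\nabla x=(1,-\alpha)/J$. Every term contains one factor $\kappa^{(j)}$. So the derivatives in question are $O(\rho^{M-K})$, where $K$ depends only on $N$. It remains to choose $M>K$.
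\end{proof}

\begin{lemma}\label{lem:trunc}
Let $k\in\{2,\infty\}$, $w\in\cM^k$ and $t>0$. Then $w$ can be approximated in $C^k(Q_t)$ by finite sums $\sum_jW[\psi_j\kappa_j,\alpha_j]$. Here $\kappa_j,\alpha_j$ are the data of $w$ on transversals $I_j\times\{v_j\}$, and $\psi_j\in C^{k-2}(I_j)$ vanishes near the nonzero endpoints of $I_j$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\R^2$ be the set of generators through stable points. By Lemma~\ref{lem:strip} it is a one-dimensional $C^{k-1}$ manifold, with the transversals as charts and with the pole as its only possible boundary point. All points of $\Omega$ on a line of $\Lambda$ are stable. For $\psi\in C_c^{k-2}(\Lambda)$ regard $\psi\nabla^2w$ as a field on $Q_t$, extended by zero off the stable set. By a partition of unity on $\Lambda$, it is the Hessian of a sum of the required form. So we must make $(1-\psi)\nabla^2w$ small in $C^N(Q_t)$, for a given finite $N\le k-2$.

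Given $\varepsilon>0$, consider the points of $Q_t$ where some derivative of $\nabla^2w$ of order at most $N$ has size at least $\varepsilon$. The generators through them form a compact set $\Lambda_0\subset\Lambda$. If $k=2$, any $\psi$ with $0\le\psi\le1$ and $\psi=1$ on $\Lambda_0$ will do.

Let $k=\infty$. We put $\psi=0$ on the components of $\Lambda$ that miss $\Lambda_0$. After enlarging the compact set $\Lambda_0$, its complement in the other components consists of finitely many open arcs, each running from $\Lambda_0$ to an end of $\Lambda$. We put $\psi=1$ on $\Lambda_0$. On each arc $A$ we let $\psi$ pass from $1$ to $0$ on a single compact subarc, chosen as follows. If some line of $A$ misses $Q_t$, we use a subarc of such lines.

Otherwise choose nonflat points $q_n\in Q_t$ whose rulings tend to the end of $A$, with $q_n\to p$. These rulings do not converge in $\Lambda$, so $p\in S$. Put $d_n=\dist(q_n,S)$. Then $B(q_n,d_n)\subset Q$ for large $n$; if $p\in P$, this holds because $P\cap\Omega\subset S$. The generators through the horizontal diameter of this disc form a connected subset of $\Lambda$ that meets $A$. It misses $\Lambda_0$ for large $n$, since no line of $\Lambda_0$ contains $p$. Hence it lies in $A$. We make the transition on the interval $I_n$ of Lemma~\ref{lem:cut}, with a fixed profile and $n$ large. The error is then less than $\varepsilon$ on the transition lines. Elsewhere it is less than $\varepsilon$ by the choice of $\Lambda_0$.
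\end{proof}

\section{The manifold structure of the space of all flags}\label{sec:manifold}
In this section we prove our first main result.

\begin{theorem}[Manifold structure of all flags]\label{thm:hilbert}
Let $k=2$ or $k=\infty$. Then $\cF^k$ and $\cF^k_{\mathrm{emb}}$ are homeomorphic to $\ell^2$. Moreover, there is a homeomorphism of $\cX^k$ onto itself which maps $\cF^k$ onto a complemented closed linear subspace.
\end{theorem}

We drop the superscript $k$ from $E^k$ and $\cM^k$. For a matrix field $A$ on a rectangle let $\|A\|_j$ be its $C^{\min(j,k-2)}$ norm, and put
\[
[A]=\max_{j\ge0}\,2^{-j}\frac{\|A\|_j}{1+\|A\|_j},\qquad [w]=[\nabla^2w]\quad(w\in E).
\]
Then $[w-w']$ is a complete metric with convex balls that induces the topology of $E$. For $w\neq0$ the function $c\mapsto[cw]$ increases strictly from $0$ to $1$ on $[0,\infty)$.

We will use Dugundji's theorem~\cite{Dug}: a continuous map from a closed subset of a metric space to a locally convex space has a continuous extension to the whole space.

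\subsection{An approximate retraction}
Put $Y=(0,\frac12]\times\cM$ and $\hat Y=(0,\frac12]\times E$. We write their points as $y=(t,w)$.

\begin{proposition}\label{prop:retract}
There are an open neighborhood $\cN$ of $Y$ in $\hat Y$ and a continuous map $\Phi\colon\cN\to\cM$ with the following properties.
\begin{enumerate}
\item[(i)] $[\Phi(t,w)-D_tw]<t$ on $\cN$.
\item[(ii)] For every compact $Y_0\subset Y$ and every $\eta>0$ there is a continuous map $B\colon Y_0\to E\setminus\{0\}$ such that $\nabla^2B(y)=0$ for $u\ge\eta$, and $\Phi(y)+cB(y)\in\cM$ for all $c\in\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the map on $Y$.} For $y_0\in Y$, Lemma~\ref{lem:trunc} provides transversals and cutoffs such that
\[
\Big[D_t\sum\nolimits_jW[\psi_j\kappa_j,\alpha_j]-D_tw\Big]<t
\]
at $y_0$. Keep the segments and the $\psi_j$ fixed, and read off $\kappa_j,\alpha_j$ from $w$. By Lemma~\ref{lem:strip}(a), the inequality persists for all $y\in Y$ in some open neighborhood of $y_0$ in $\hat Y$. Let $\cN$ be the union of these neighborhoods, and choose a subordinate locally finite partition of unity on $\cN$.

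List each member of the partition once for each of its transversals. This gives functions $\lambda_i$, whose supports $A_i$ form a locally finite family of closed subsets of $\cN$, together with segments $I_i\times\{v_i\}$ and cutoffs $\psi_i$. For $y\in A_i$ put $\kappa_i(y)=\lambda_i(y)\psi_iw_{uu}(\cdot,v_i)$. For $y\in A_i\cap Y$ let $\alpha_i(y)$ be the slope of $w$ on the $i$-th segment. Then
\begin{equation}\label{eq:Phi}
\Phi(y)=D_t\sum_{i:\,y\in A_i}W[\kappa_i(y),\alpha_i(y)]
\end{equation}
is continuous on $Y$, and it satisfies (i) there because balls are convex. The sum has a degenerate Hessian as long as any two of the lines occurring in it are equal or disjoint in $Q_t$. This is the case on $Y$. We must extend the $\alpha_i$ beyond $Y$ without losing this property.

\emph{Step 2: an equation for the lines.} For $y\in Y$ let $K_y\subset\R^2$ be the compact set consisting of the pole and the lines occurring in \eqref{eq:Phi}. For $y$ near $y_0$ only indices with $y_0\in A_i$ occur, so $K_y$ lies in any prescribed neighborhood of $K_{y_0}$. For a function $F(a,\xi)$ let
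\[
\partial_{(v)}F=F_\xi-vF_a
\]
be its derivative under rotation of a line about its point at height $v$. Call $F\in C^{k-1}(\R^2)$ \emph{adapted to $y$} if
\[
F(\ell)=0\quad\text{and}\quad\partial_{(v)}F(\ell)>0\qquad\text{for all $\ell\in K_y$ and $(u,v)\in\ell\cap\Omega$.}
\]
We claim that there is a continuous map $y\mapsto F_y$ from $Y$ to the Fr\'echet space $C^{k-1}(\R^2)$ with $F_y$ adapted to $y$. The condition is convex in $F$, so it suffices to construct the map near a given $y_0$.

For each $i$ with $y_0\in A_i$, enlarge the transversal slightly. If $0\in I_i$, also continue the slope to negative $x$ by a continuous linear extension operator. For $y\in Y$ near $y_0$ we obtain a slope function $\bar\alpha_i$ on an open interval $\bar I_i\supset I_i$, depending continuously on $y$. On the open set $N_i=\{(a,\xi):a+v_i\xi\in\bar I_i\}$ put
\[
F_i(a,\xi)=\xi-\bar\alpha_i(a+v_i\xi).
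\]
Every generator of $w$ in $N_i$ passes through the enlarged transversal. By Lemma~\ref{lem:strip} it satisfies $F_i=0$, and $\partial_{(v)}F_i=J>0$ at its points in $\Omega$. If the pole is not a line of one of the original transversals at $y_0$, we add one more pair. It consists of a disc $N_0$ about the origin whose closure misses the lines of these transversals, and the function $F_0=\xi$. Choose $0\le\chi_i\in C_c^\infty(N_i)$ with $\sum\chi_i>0$ on $K_{y_0}$. For $y$ near $y_0$, the function $\sum\chi_iF_i$ vanishes on $K_y$, and its derivative $\partial_{(v)}$ there equals $\sum\chi_i\partial_{(v)}F_i$. So it is adapted, and the claim is proved.

Extend $y\mapsto F_y$ continuously to $\hat Y$, with values in the subspace $F(0,0)=0$. We note the following consequence of adaptedness.
\begin{itemize}
\item[($*$)] For each $y_0\in Y$ there are neighborhoods $V\subset\hat Y$ of $y_0$ and $O\subset\R^2$ of $K_{y_0}$ such that, for $y=(t,w)\in V$, distinct zeros of $F_y$ in $O$ are lines that do not meet in $Q_t$.
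\end{itemize}
Indeed, otherwise there are $y_n\to y_0$ and zeros $\ell_n\ne\ell_n'$ of $F_{y_n}$ that converge to lines of $K_{y_0}$ and meet at points $q_n\to(u,v)\in\Omega$. The limits are generators with a common point in $\Omega$, so they are the same line $\ell$. Rolle's theorem in the pencil of lines through $q_n$ then gives $\partial_{(v)}F_{y_0}(\ell)=0$, a contradiction.

\emph{Step 3: the extension.} Extend $\alpha_i$ to a continuous map $\tilde\alpha_i\colon A_i\to C^{k-1}(I_i)$. For $y\in A_i\cap Y$, the number $\alpha_i(y)(x)$ is a simple zero of
\[
\xi\mapsto F_y(x-v_i\xi,\xi).
\]
Hence for $y$ in a neighborhood of $A_i\cap Y$ in $A_i$, and all $x\in I_i$, this function has a unique zero nearest to $\tilde\alpha_i(y)(x)$. We call it $\alpha_i(y)(x)$. By the implicit function theorem, $y\mapsto\alpha_i(y)\in C^{k-1}(I_i)$ is a continuous extension of the original map. If $0\in I_i$, then $\alpha_i(y)(0)=0$ because $F_y(0,0)=0$. Thus $\alpha_i(y)$ is admissible on $Q_t$ for $y$ close to $A_i\cap Y$.

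By local finiteness, \eqref{eq:Phi} now defines a continuous map on a neighborhood of $Y$. All lines occurring in it are zeros of $F_y$, and for $y$ near $y_0\in Y$ they lie in the set $O$ of ($*$). Therefore $\Phi(y)\in\cM$ for $y$ near $Y$. Shrinking $\cN$ gives (i).

\emph{Step 4: bending near the pole.} The pole belongs to every $K_y$. So for $y\in Y_0$ we can solve $F_y(x-\frac12\alpha,\alpha)=0$, $\alpha(0)=0$, on a common interval $[0,\delta]$, and the solution $\alpha(y)$ is continuous in $y$. Take $v_0=\frac12$ and $\delta$ small. By compactness of $Y_0$, the function $\alpha(y)$ is admissible on $Q_t$ and its lines meet $Q$ only in $\{u<\eta/2\}$. By ($*$), each of these lines is equal to, or disjoint in $Q_t$ from, each line of $K_y$. Then (ii) holds with $B(y)=D_tW[\kappa,\alpha(y)]$, for any fixed nonzero $\kappa\in C_c^\infty(0,\delta)$.
\end{proof}

\subsection{From parameterizations to submanifold charts}
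The following version of a trick of Klee~\cite{Klee} will be used in both the topological and the smooth category.

\begin{lemma}\label{lem:klee}
Let $Z$ be a complemented closed subspace of $C^k([0,1],\R^3)$, and let $U\subset\cX^k$ and $V\subset Z$ be open. Let $\pi\colon U\to V$ and $\phi\colon V\to\cF^k$ be continuous, with $\phi\circ\pi=\Id$ on $U\cap\cF^k$ and $\pi\circ\phi=\Id$ on $\phi^{-1}(U)$. Then there is a homeomorphism $\Theta$ from an open neighborhood of $U\cap\cF^k$ onto an open subset of $\cX^k$ under which the flags correspond to the points of a complemented subspace isomorphic to $Z$.

If $U=\cX^k$ and $V=Z$, then $\Theta$ is a homeomorphism of $\cX^k$ onto itself. If $k=\infty$, $Z$ is a tame direct summand and $\phi,\pi$ are smooth tame, then $\Theta$ and its inverse are smooth tame.
\end{lemma}

\begin{proof}
Translate $\cX^k$ so that all flags vanish on $P$. Regard $Z$ as a space of functions of $v$ alone. Restriction to $P$, followed by projection to $Z$, splits $\cX^k=\cX'\times Z$ with $\cF^k\subset\cX'$. For $x\in\cX'\cap U$ and $h+\pi(x)\in V$ put
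\[
\Theta(x,h)=\big(x-\phi(h+\pi(x)),\ h+\pi(x)\big).
\]
This is a composition of two shears. Its inverse sends $(x',h')$ to $x=x'+\phi(h')$, $h=h'-\pi(x)$. The first component of $\Theta(x,h)$ vanishes exactly when $x$ is a flag and $h=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hilbert}}
We use Toru\'nczyk's theorem~\cite{Tor} in the following form. Let $M$ be a contractible, separable, completely metrizable absolute neighborhood retract (ANR). Suppose that for every open cover $\mathcal U$ of $M$ and all continuous maps $\varphi_n\colon[0,1]^n\to M$, $n\ge1$, there are continuous maps $\tilde\varphi_n$, $\mathcal U$-close to $\varphi_n$, whose images are pairwise disjoint and form a locally finite family. Then $M$ is homeomorphic to $\ell^2$.

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
The set $\cM$ is a closed cone in $E$, so it is contractible, separable and complete. To see that it is an ANR, we show that it is a neighborhood retract of $E$. The function
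\[
\theta(w)=\sup\big(\{0\}\cup\{t\in(0,\tfrac12]:(t,w)\notin\cN\}\big)
\]
is upper semicontinuous on $E$ and vanishes on $\cM$. Choose continuous functions $h_j\colon E\to[0,1]$ with zero set $\cM$ and with $h_j=1$ on $\{\theta\ge2^{-j}\}$. Then $\tau=\sum_{j\ge1}2^{-j}h_j$ is continuous, vanishes on $\cM$, and exceeds $\theta$ elsewhere. On $\{\tau<\frac12\}$ consider the map that equals $\Phi(\tau(w),w)$ off $\cM$ and the identity on $\cM$. By Proposition~\ref{prop:retract}(i) it is continuous, so it is a retraction.

Next let $\mathcal U$ and $\varphi_n$ be given. Choose a continuous function $\varepsilon\colon\cM\to(0,1]$ such that the ball of radius $\varepsilon(w)$ about $w$ lies in a member of $\mathcal U$. By Proposition~\ref{prop:retract}(i) and a partition of unity, there is a continuous $t\colon\cM\to(0,\frac12]$ with $[\Phi(t(w),w)-w]<\varepsilon(w)/4$. Put $y_n=(t\circ\varphi_n,\varphi_n)$ and $\varepsilon_n=\varepsilon\circ\varphi_n$. For $0<\eta<\frac12$ define
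\[
\Delta_\eta w(u,v)=\nabla^2w(u+\eta,v)-\nabla^2w(u,v)\qquad\text{on }[0,\tfrac12]\times[0,1].
\]
As $\eta\to0$ we have $[\Delta_\eta w]\to0$, uniformly on compact subsets of $E$.

We construct $\tilde\varphi_n$ inductively. Choose $\eta_n<1/(n+1)$ so small that $[\Delta_{\eta_n}w]<\frac1{10}\min\varepsilon_n$ on the images of $\Phi\circ y_n$ and of $\tilde\varphi_1,\dots,\tilde\varphi_{n-1}$. Take $B$ from Proposition~\ref{prop:retract}(ii), for $\eta_n$ and the image of $y_n$. Put
\[
\tilde\varphi_n=\Phi(y_n)+c_nB(y_n),
\]
where the continuous function $c_n>0$ is determined by $[c_nB(y_n)]=\varepsilon_n/4$. Since $\Delta_{\eta_n}B=-\nabla^2B$, we have pointwise
\begin{equation}\label{eq:dap}
[\tilde\varphi_n-\varphi_n]<\varepsilon_n/2,\qquad[\Delta_{\eta_n}\tilde\varphi_n]>\varepsilon_n/10.
\end{equation}
So $\tilde\varphi_n$ is $\mathcal U$-close to $\varphi_n$, and its image misses the earlier ones. Suppose that $\tilde\varphi_n(\zeta_n)\to w\in\cM$ along a subsequence. Then $[\Delta_{\eta_n}\tilde\varphi_n(\zeta_n)]\to0$. By \eqref{eq:dap} we get $\varepsilon_n(\zeta_n)\to0$, and then $\varphi_n(\zeta_n)\to w$. This gives $\varepsilon(w)=0$, which is false. Hence the family is locally finite, and $\cF^k\cong\cM\cong\ell^2$.

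For $0<s\le1$ the maps $\flag_s(u,v)=\flag(su,sv)/s$ are flags, and they are embedded if $\flag$ is. The homotopy extends continuously to $s=0$ by the planar flag. Thus $\cF^k_{\mathrm{emb}}$ is homeomorphic to a contractible open subset of $\ell^2$, and every such set is homeomorphic to $\ell^2$~\cite{Hen}.

Finally, by the Anderson--Kadec theorem every separable infinite dimensional Fr\'echet space is homeomorphic to $\ell^2$; see \cite{BP}. So there is a homeomorphism $\phi$ from $Z=C^k([0,1],\R^3)$ onto $\cF^k$. Extend $\phi^{-1}$ to a continuous map $\pi\colon\cX^k\to Z$ and apply Lemma~\ref{lem:klee}.
\end{proof}

\section{The space of flags as a differentiable submanifold}\label{sec:diff}
We now determine, for every $k$, the flags near which the submanifold chart can be chosen differentiable.

\begin{definition}
We say that $\cF^k$ is a \emph{$C^1$-submanifold near $\flag$} if there is a $C^1$ diffeomorphism from an open neighborhood of $\flag$ in $\cX^k$ onto an open subset of a Fr\'echet space, under which the flags correspond to the points of a closed linear subspace. It is a \emph{smooth tame submanifold near $\flag$} if, in addition, the chart and its inverse are smooth tame and the subspace is a tame direct summand.
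\end{definition}

\subsection{Tangent vectors}
Let $\cG^k\subset\cM^k$ be the set of potentials of those flags near which $\cF^k$ is a $C^1$-submanifold. It is open in $\cM^k$. For any $w\in\cM^k$ let $T_w\subset E^k$ be the set of velocities at $w$ of $C^1$ curves in $\cM^k$. Every $z\in T_w$ satisfies
\begin{equation}\label{eq:T0}
z\text{ is affine along the rulings of $w$},\qquad \det\nabla^2z=0\text{ at the flat points of $w$}.
\end{equation}
To see this, let $w_s$ be the curve, divide $\det\nabla^2w_s=0$ by $s$ and by $s^2$ respectively, and let $s\to0$. If $w\in\cG^k$ and $w_n\to w$ in $\cM^k$, then a chart and Lemma~\ref{lem:potential} give three further properties:
\begin{enumerate}
\item[(T1)] $T_w$ is a linear space;
\item[(T2)] if $z_n\in T_{w_n}$ and $z_n\to z$, then $z\in T_w$;
\item[(T3)] every $z\in T_w$ is a limit of vectors $z_n\in T_{w_n}$.
\end{enumerate}

\begin{lemma}\label{lem:patch}
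If $w\in\cM^k$ has a nonempty open set of flat points, then $w\notin\cG^k$.
\end{lemma}

\begin{proof}
Let $q$ be a point of this set in the open square. Move from $q$ horizontally to the left, up to the first point $q'$ which lies on $P$ or in the closure of the nonflat set. By \eqref{eq:slope} there is a generator $\ell$ through $q'$. Let $\Delta$ be the open triangle with base $\ell\cap Q$ and vertex $q$. By Lemma~\ref{lem:strip}, a ruling other than $\ell$ misses the connected set $(\ell\cap\Omega)\cup[q',q]$. So it misses the convex hull of this set, which contains $\Delta$. Hence $\Delta$ consists of flat points.

Let $t>0$ be small. The translate of $\ell$ through a point $q''$ slightly to the right of $q'$ meets $Q_t$ only in $\Delta$, and so do all nearby lines. Thus there are $\delta>0$ and affine functions $L_1,L_2$ with independent gradients, vanishing at $q''\in Q_t$ and negative on $P\cap Q_t$, such that $\{|L_i|\le\delta\}\cap Q_t\subset\Delta$. Choose a smooth function $\chi$ that vanishes on $(-\infty,-\delta]$, is affine on $[\delta,\infty)$, and has $\chi''(0)\neq0$. Put $z_i=D_t(\chi\circ L_i)$. Then $D_tw+sz_i\in\cM^k$ for all $s$, so both $z_i$ are tangent at $D_tw$. Their sum violates \eqref{eq:T0} at the point corresponding to $q''$. By (T1), $D_tw\notin\cG^k$. Since $\cG^k$ is open, letting $t\to0$ finishes the proof.
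\end{proof}

\subsection{Flags of finite regularity}

\begin{theorem}[No submanifold structure in finite regularity]\label{thm:finite}
If $2\le k<\infty$, then $\cF^k$ is not a $C^1$-submanifold near any of its points.
\end{theorem}

\begin{proof}
Suppose that $w\in\cG^k$. By Lemma~\ref{lem:patch} there is a transversal $I\times\{v_0\}$ in the open square. Let $\kappa,\alpha$ be its data and $q=(x_0,v_0)$ its midpoint. Fix $t>0$ so small that $D_tw\in\cG^k$ and the transversal lies in the interior of $Q_t$. We work on $Q_t$ and suppress $D_t$ from the notation.

Let $\psi$ be a smooth cutoff with compact support in the interior of $I$, equal to $1$ near a compact interval $I'$ centered at $x_0$. Let $(\tilde\kappa,\tilde\alpha)$ be close to $(\kappa,\alpha)$ in $C^{k-2}\times C^{k-1}$ and equal to it outside $I'$. Then $\tilde\alpha$ is admissible. Within $Q_t$, the modified lines stay inside the region swept out by the original lines $\ell_x$, so they meet no ruling of $w$ from outside this region. Therefore
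\[
\tilde w=w-W[\psi\kappa,\alpha]+W[\psi\tilde\kappa,\tilde\alpha]
\]
belongs to $\cM^k$, has data $(\tilde\kappa,\tilde\alpha)$, and is close to $w$.

After such a modification we may assume that $\kappa$ and $\alpha$ are $C^\infty$ near $x_0$. Take a smooth $\dot\alpha$ supported there, with $\dot\alpha(x_0)\ne0$. By \eqref{eq:twist}, the modifications $\alpha+s\dot\alpha$ produce $z\in T_w$ with $z_{uu}(q)=0$ and $z_{uv}(q)\neq0$. Next choose modifications $w_n\to w$ whose slopes $\alpha_n$ are not $C^k$ in any neighborhood of $x_0$. By (T3) there are $z_n\in T_{w_n}$ with $z_n\to z$. For small $h>0$ consider the $C^k$ functions
\[
\Gamma_n(x,\xi)=z_n(x+h\xi,v_0+h)+z_n(x-h\xi,v_0-h)-2z_n(x,v_0).
\]
By \eqref{eq:T0} we have $\Gamma_n(x,\alpha_n(x))=0$. On the other hand,
\[
\lim_{n\to\infty}\partial_\xi\Gamma_n(x_0,\alpha_n(x_0))=2h^2z_{uv}(q)+o(h^2).
\]
Fix $h$ so that this is nonzero. For large $n$ the implicit function theorem shows that $\alpha_n$ is $C^k$ near $x_0$, a contradiction.
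\end{proof}

\subsection{A characterization for flags of finite type}
From now on $k=\infty$. We say that $w\in\cM^\infty$ has \emph{finite type} if $S=\emptyset$. The next result shows that in this case the regularity assumed in \cite{BMP} holds automatically, up to the boundary. The \emph{reflection} of $w$ is $w(u,1-v)$; it corresponds to turning the flag upside down.

\begin{theorem}[Flags of finite type are regular]\label{thm:type}
Let $w$ have finite type. Then $\kappa=e(\cdot,0)$ has only zeros of finite order, and $-f(\cdot,0)/\kappa$ extends to a smooth function $\alpha$ on $[0,1]$. With $v_0=0$, this function is admissible on $Q$, and \eqref{eq:hess} holds on each $\ell_x\cap Q$. If $\alpha(1)\ge0$, these lines cover $Q$. The inequality $\alpha(1)\ge0$ holds for $w$ or for its reflection.
\end{theorem}

\begin{proof}
If $\nabla w$ is constant on a segment in $Q$ that contains $p$, then by \eqref{eq:hesse} the segment has direction $\ker L_p$. So two such segments with different directions never meet, even on $\partial Q$.

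We claim that $\ker L_p$ is not horizontal for any $p=(u_0,0)$. Suppose that it is. Then $u_0>0$, because of the pole. As $v\to0$ we have $|g(u_0,v)|\ge cv^m$ and $f(u_0,v)=O(v^{m+1})$. Since $g=-\xi f$, the bounds \eqref{eq:slope} give $c'\le v\,\xi(u_0,v)\le u_0$ for some $c'>0$. The gradient is constant on the segment from $(u_0,v)$ to $(u_0-v\xi,0)$. In the limit it is constant on $[u_0-c',u_0]\times\{0\}$. Extend this interval of constancy as far to the left as possible. At its left endpoint $\ker L_p$ is again horizontal, so the interval can be extended further. This contradiction proves the claim.

It follows that $\kappa$ vanishes at $p=(x,0)$ to order exactly $m$, and $f(\cdot,0)$ to order at least $m$. Thus $\alpha$ is smooth and $\ell_x$ has direction $\ker L_p$. In particular $\alpha(0)=0$. The line $\ell_x$ is a limit of rulings when $\kappa(x)\neq0$, and hence for every $x$. Consequently
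\begin{equation}\label{eq:transport}
\nabla w(x+v\alpha(x),v)=\nabla w(x,0)
\end{equation}
whenever $0<x<1$ and the point on the left lies in $Q$.

Fix $x_0\in[0,1]$, let $m\ge0$ be the order of $\kappa$ there, and follow $\ell_{x_0}\cap Q$ upwards from $v=0$. As long as $J>0$ and the upper end has not been reached, \eqref{eq:transport} applies to all $x\in(0,1)$ near $x_0$. Differentiating it gives \eqref{eq:hess}, and also
\[
J^{m+1}\partial_u^me=\kappa^{(m)}(x_0)\ne0.
\]
Since $\partial_u^me$ is bounded on $Q$, the function $J$ cannot approach zero. So \eqref{eq:hess} and \eqref{eq:transport} hold on all of $\ell_{x_0}\cap Q$. By the first paragraph the lines are pairwise disjoint in $Q$, and $\alpha$ is admissible.

If $\alpha(1)\ge0$, the lines cover $Q$ by the intermediate value theorem. If $\alpha(1)<0$ held both for $w$ and for its reflection, there would be one segment of constancy from $(1,0)$ to the top edge and another from $(1,1)$ to the bottom edge, both passing through the open square. They would cross, which is impossible.
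\end{proof}

Suppose that $\alpha(1)\ge0$, and extend $\kappa$ and $\alpha$ smoothly beyond $1$. For small $\delta>0$ the function $\alpha|_{[0,1+\delta]}$ is still admissible on $Q$, and the lines with $1<x\le1+\delta$ miss $Q$. In what follows we use this interval in \eqref{eq:W}. Then $w=W[\kappa,\alpha]$ on $Q$, and $W$ is a smooth tame map into $\cM^\infty$ on the set of all nearby pairs with $\alpha(0)=0$.

\subsection{The space of smooth flags as a submanifold}

\begin{theorem}[Submanifold structure for smooth flags]\label{thm:smooth}
For $\flag\in\cF^\infty$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\cF^\infty$ is a smooth tame submanifold near $\flag$.
\item[(b)] $\cF^\infty$ is a $C^1$-submanifold near $\flag$.
\item[(c)] At every $p\in Q$ with $H(p)=0$ we have $dH(p)\neq0$, and the line $p+\ker dH(p)$ meets the open square.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:type} and \eqref{eq:hess}, condition (c) can be restated as follows.
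\begin{enumerate}
\item[(c$'$)] The potential has finite type and, after a reflection that ensures $\alpha(1)\ge0$, all zeros of $\kappa$ in $[0,1]$ are simple and lie in $(0,1)$.
\end{enumerate}

Balanced flags, for which $\alpha(1)=0$, need one more tool. A nearby flag is described by data on an interval $[0,1+\max(s,0)]$, where $s$ measures the tilt of its last rulings, and this length is not smooth in $s$. The next lemma identifies these intervals in a smooth way. Let $\ext\colon C^\infty[0,1]\to C^\infty[0,3]$ be a linear extension operator that is bounded in every $C^j$ norm~\cite{See}. For $L$ near $1$ we extend functions from $[0,L]$ to $[0,2]$ by $(\ext_Lh)(x)=\ext(h(L\,\cdot))(x/L)$.

\begin{lemma}\label{lem:G}
For small $|s|$ there are linear automorphisms $G_s$ of $C^\infty[0,2]$ such that the maps $(s,h)\mapsto G_s^{\pm1}h$ are smooth tame, $G_sh=h$ near $0$, and $G_s=\Id$ for $s\le0$. For $s>0$, a function $h$ vanishes on $[0,1]$ if and only if $G_sh$ vanishes on $[0,1+s]$.
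\end{lemma}

\begin{proof}
Choose $\vartheta\in C_c^\infty(-2,2)$ with $\vartheta(0)=1$ and $|\vartheta'|<1$. For $s>0$ the map $\sigma_s(x)=x+s\vartheta((x-1)/s)$ is a diffeomorphism which sends $1$ to $1+s$ and is the identity for $|x-1|\ge2s$. Put
\[
G_s^{\pm1}h=\ext_{1-3s}h+(h-\ext_{1-3s}h)\circ\sigma_s^{\mp1}.
\]
Neither operator changes $h$ on $[0,1-3s]$, so they are inverse to each other. The statement on vanishing follows as well.

The function $\tilde h(s,x)=(h-\ext_{1-3s}h)(x)$ has $C^{j+1}$ norm in $(s,x)$ at most $C_j\|h\|_{C^{j+1}}$, and it vanishes for $x\le1-3s$. By Taylor's theorem, its derivatives of order $i\le j$ are bounded by $C_js^{j+1-i}\|h\|_{C^{j+1}}$ on $|x-1|\le2s$. By homogeneity, the derivatives of $\sigma_s^{\pm1}(x)$ of order $i\ge1$ in $(s,x)$ are $O(s^{1-i})$. The chain rule now bounds all derivatives of order $j$ in $(s,x)$ of
\[
(G_s^{\pm1}h-h)(x)=\tilde h(s,\sigma_s^{\mp1}(x))-\tilde h(s,x)
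\]
by $C_js\|h\|_{C^{j+1}}$. So the extension by zero to $s\le0$ is smooth, and the same estimate gives tameness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Clearly (a) implies (b).

\emph{(b) implies (c$'$).} Let $w\in\cG^\infty$. By Lemma~\ref{lem:patch} its nonflat points are dense. Suppose that there is a point $p\in S$. Choose nonflat points $q_n\to p$ with $\dist(q_n,\partial Q)\ge c|q_n-p|$, and put $d_n=\dist(q_n,S\cup\partial Q)$. Then Lemma~\ref{lem:cut} applies, with any $N$. Take $\chi\in C_c^\infty(0,1)$ equal to $1$ on an interval. With the data $\kappa_n,\alpha_n$ of $w$ on the transversals of that lemma, the elements
\[
D_{d_n/2}\big(w-W[\chi_n\kappa_n,\alpha_n]\big)\in\cM^\infty
\]
have open sets of flat points and converge to $w$ in $C^{N+2}$. Since $N$ is arbitrary and $\cG^\infty$ is open, this contradicts Lemma~\ref{lem:patch}. So $w$ has finite type, and after a reflection $w=W[\kappa,\alpha]$ with $\alpha(1)\ge0$.

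Suppose that $\kappa$ has a zero $x_0$ which is multiple or is an endpoint of $[0,1]$. If it is an interior zero of odd order, add a small multiple of $(x-x_0)^2$ to $\kappa$; this keeps $w$ in $\cG^\infty$. We may thus assume that $\kappa$ does not change sign near $x_0$ in $[0,1]$. Say $\kappa\ge0$ there, the other sign being analogous. Let $\beta\in C^\infty[0,1]$ be supported in this neighborhood, with $\beta(0)=0$. Put $\kappa_n=\kappa+1/n$, and let $\dot\alpha_n$ be a smooth extension of $\beta/\kappa_n$. By \eqref{eq:twist}, the function
\[
z(u,v)=-v\int_0^{x(u,v)}\beta
\]
is tangent at $W[\kappa_n,\alpha]$ for every $n$. By (T2), $z\in T_w$.

If $x_0>0$, choose $\beta(x_0)\neq0$. Then $\det\nabla^2z=-\beta(x_0)^2$ at the flat point $(x_0,0)$, contradicting \eqref{eq:T0}. If $x_0=0$, choose $\beta'(0)\ne0$. Then $z_{uu}(0,v)=-v\beta'(0)/J^2$. Every element of $\cM^\infty$ satisfies
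\[
|e(0,\tfrac12)|\le2|e(0,0)|.
\]
Indeed, if the left side is nonzero, we can apply \eqref{eq:hess} with $v_0=\frac12$, and the affine function $J$ lies between $0$ and $2$ along the pole. Since $\nabla^2w=0$ on $P$, this inequality passes to $z_{uu}$ for every $z\in T_w$. Our $z$ violates it. This proves (c$'$).

\emph{(c$'$) implies (a).} Let $\flag_0$ satisfy (c$'$), with data $\kappa_0,\alpha_0$ and $\alpha_0(1)\ge0$. By Lemma~\ref{lem:klee} it suffices to construct smooth tame maps $\pi$ and $\phi$, near $\flag_0$ and $(\kappa_0,\alpha_0)$, for the space
\[
Z=\{(\kappa,\alpha)\in C^\infty[0,1]^2:\alpha(0)=0\}.
\]

We first read off data from an arbitrary immersion $\flag$ near $\flag_0$. The function $\kappa=e(\cdot,0)$ has simple zeros $x_1,\dots,x_m$, which depend smoothly on $\flag$. The divided difference $(\delta_bh)(x)=\int_0^1h'(b+\theta(x-b))\,d\theta$ is smooth tame in $(b,h)$. Let $\alpha$ be the function
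\[
-\frac{\delta_{x_1}\cdots\delta_{x_m}f(\cdot,0)}{\delta_{x_1}\cdots\delta_{x_m}\kappa}
\]
minus its value at $0$. The denominator equals $\kappa/\prod(x-x_i)$ and has no zeros. So $d_b(\flag)=(\kappa,\alpha)\in Z$ is smooth tame. A flag near $\flag_0$ has finite type, since $H$ and $dH$ have no common zero, and for such a flag $d_b(\flag)$ is the pair from Theorem~\ref{thm:type}.

If $\alpha_0(1)>0$, take $\pi=d_b$, and let $\phi(d)$ be the flag with potential $W[\ext d]$. These maps have the required properties by Theorem~\ref{thm:type} and Lemma~\ref{lem:potential}.

Now let $\alpha_0(1)=0$. The zeros of $e(\cdot,1)$ are then also simple and interior, so the same procedure gives a slope function $\alpha^*$ on the top edge. Put $s(\flag)=-\alpha^*(1)$. The map $X(u)=u-\alpha^*(u)$ is a diffeomorphism of $[0,1]$ onto $[0,1+s]$; it sends the point where a line meets $v=1$ to the point where it meets $v=0$. Define
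\[
d^*(\flag)=\ext_{1+s}\Big(\Big(\frac{e(\cdot,1)}{X'},\ \alpha^*\Big)\circ X^{-1}\Big),\qquad
\pi(\flag)=d_b(\flag)+\big((G_s^{-1}-\Id)\,d^*(\flag)\big)\big|_{[0,1]},
\]
where $s=s(\flag)$. These maps are smooth tame. If $\flag$ is a flag, then $d_b$ and $d^*$ agree on $[0,\min(1,1+s)]$, by Theorem~\ref{thm:type} applied to both edges. Moreover, the flag is determined by $d_b$ if $s\le0$, and by $d^*|_{[0,1+s]}$ if $s>0$. For flags we therefore have
\begin{equation}\label{eq:pi}
\pi=d_b\quad\text{if }s\le0,\qquad \pi=(G_s^{-1}d^*)|_{[0,1]}\quad\text{if }s>0.
\end{equation}

For $d=(\kappa,\alpha)\in Z$ near $(\kappa_0,\alpha_0)$, consider the scalar equation
\begin{equation}\label{eq:s}
s+(G_s\ext\alpha)(1+s)=0.
\end{equation}
At $(s,\alpha)=(0,\alpha_0)$ its left side vanishes and has $s$-derivative $1+\alpha_0'(1)>0$. So it has a unique small solution $s$, which is a smooth real function of $d$. Let $\phi(d)$ be the flag with potential $W[G_s\ext d]$. This map is smooth tame.

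Equation \eqref{eq:s} says that the line $\ell_{1+s}$ passes through $(1,1)$, so $s(\phi(d))=s$. The data $d_b$ and $d^*$ of $\phi(d)$ agree with $G_s\ext d$ on $[0,1]$ and $[0,1+s]$ respectively. By \eqref{eq:pi} and Lemma~\ref{lem:G} we get $\pi(\phi(d))=d$. Conversely, let $\flag$ be a flag near $\flag_0$, and put $d=\pi(\flag)$ and $s=s(\flag)$. By \eqref{eq:pi} and Lemma~\ref{lem:G}, $G_s\ext d$ agrees with $d_b$ on $[0,1]$ if $s\le0$, and with $d^*$ on $[0,1+s]$ if $s>0$. In both cases $s$ solves \eqref{eq:s}, and $\phi(d)=\flag$.
\end{proof}

\end{document}
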